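\documentclass[oneside,12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dbox}{\dim_{\mathrm{box}}}
\newcommand{\dph}{\dim_{\PH}^1}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}

\begin{document}
\title[Acute Triangles and the Persistent Homology Dimension]{Acute Triangles and \\ the Persistent Homology Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schweinhart's theorem that the $\PH_1$-dimension of a bounded planar set equals its upper box dimension when the latter exceeds $1.5$. The lower bound comes from the pigeonhole principle on thin annuli and a linear recursion for packing numbers. A separate argument lowers the threshold from $1.5$ to its optimal value, $1$.
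\end{abstract}
\maketitle

\section{Introduction}

Robins~\cite{Robins}, MacPherson and Schweinhart~\cite{MS}, and Adams et al.~\cite{Adams} each used persistent homology to assign a dimension to a fractal. The version studied here is due to Schweinhart~\cite{S}. Its model is a theorem of Kozma, Lotker, and Stupp~\cite{KLS}, who recovered the upper box dimension of a metric space from the edge lengths of the minimal spanning trees on its finite subsets. Those lengths are recorded by persistent homology in degree zero, and one can ask what happens in degree one.

For a finite set $\x\subset\R^m$, write $\PH_1(\x)$ for the multiset of degree-one persistence intervals of its \v{C}ech filtration, and put
\[E^1_\alpha(\x)=\sum_{I\in\PH_1(\x)}|I|^\alpha\,.\]

\begin{Definition}[\cite{S}]
The \textbf{$\PH_1$-dimension} $\dph(X)$ of a bounded set $X\subset\R^m$ is the infimum of the $\alpha>0$ for which $E^1_\alpha$ is bounded on the finite subsets of $X$.
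\end{Definition}

Our purpose is to give a simpler proof of the main theorem of~\cite{S}.

\begin{theorem}[Schweinhart]
\label{thm:main}
Every bounded set $X\subset\R^2$ with $\dbox(X)>1.5$ satisfies
\[\dph(X)=\dbox(X)\,.\]
\end{theorem}

The difficulty lies in the lower bound for $\dph(X)$. The only earlier proof we know is the original one. It compares two grids whose ratio of meshes tends to infinity, and it finds triangles that keep a long interval when their vertices move within grid cells. This requires a delicate box-counting lemma, a case analysis, and two constrained minimizations.

We make two changes. First, we keep the ratio of scales \emph{fixed}. The box counting then becomes a linear recursion, and by compactness it is enough to find acute triangles, with no estimate on their intervals. Second, we find those triangles from the fact that an isosceles triangle with an acute apex angle is acute. Two points that are nearly equidistant from a third are supplied by the pigeonhole principle.

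The same recursion gives two stronger results. The first confirms a suspicion expressed in the conclusion of~\cite{S}. Its threshold is optimal, since a line segment has box dimension $1$ and $\PH_1$-dimension $0$.

\begin{theorem}
\label{thm:sharp}
The equality in Theorem~\ref{thm:main} holds for every bounded $X\subset\R^2$ with $\dbox(X)>1$.
\end{theorem}

The second is proved in~\cite{S} with $m-1/2$ in place of $(m+1)/2$.

\begin{theorem}
\label{thm:high}
If $m\geq2$ and $X\subset\R^m$ is bounded with $\dbox(X)>(m+1)/2$, then $\dph(X)\geq\dbox(X)$.
\end{theorem}

Several ideas are borrowed. The upper bound is Schweinhart's argument in condensed form, and the plan of collecting intervals from many distant acute triangles is also his. Counting points on circles about a fixed point goes back to Erd\H{o}s~\cite{Erdos}. The closest relative of our lower bound is in Harangi et al.~\cite[Section 4]{H}, who compare packing numbers at two scales and apply the pigeonhole principle to a projection, to find nearly right angles in sets of upper box dimension greater than one. Those angles need not belong to acute triangles. For other work on the questions raised in~\cite{S}, see Perez~\cite{Perez}.

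After the preliminaries, Sections~\ref{sec:upper} and~\ref{sec:lower} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:more}, which is not needed for it, proves Theorems~\ref{thm:sharp} and~\ref{thm:high}.

\section{Preliminaries}

Throughout, $X$ is a nonempty bounded set, which lies in $\R^2$ except in Section~\ref{sec:high}. Discs are closed, and bold letters are finite sets.

A set is \textbf{$\delta$-separated} if its distinct points are at distance at least $\delta$. Let $N(\delta)$ be the largest size of a $\delta$-separated subset of $X$. The upper box dimension is
\[\dbox(X)=\limsup_{\delta\to0}\frac{\log N(\delta)}{\log(1/\delta)}\,.\]
Every point of a set is at distance less than $\delta$ from any maximal $\delta$-separated subset of it. Also, by comparing areas,
\begin{equation}
\label{eq:pack}
\text{a $\delta$-separated set in a disc of radius $R\delta$ has at most $(2R+1)^2$ points.}
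\end{equation}

\subsection{Persistent Homology}

A subset of $\x$ spans a simplex of the \v{C}ech complex at time $\epsilon$ when it fits in a disc of radius $\epsilon$. Homology has coefficients in a field. All intervals of $\PH_1(\x)$ end by time $\diam\x$, so $E^1_s$ is bounded on the finite subsets of $X$ for \emph{every} $s>\dph(X)$.

We quote two standard facts, both used only for the upper bound.
\begin{itemize}
\item \textbf{Stability}~\cite{CEH}. If $\x$ and $\y$ are at Hausdorff distance less than $\delta$, then the number of intervals of $\PH_1(\x)$ longer than $2\delta$ is at most $|\PH_1(\y)|$.
\item \textbf{The Alpha complex}~\cite{EH}. If $\y\subset\R^2$ is in general position, then $\PH_1(\y)$ is the persistent homology of a filtration of the Delaunay triangulation of $\y$. Each interval is created by its own edge of this planar graph, so $|\PH_1(\y)|\leq3|\y|$.
\end{itemize}

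\subsection{Triangles}

A triple of points $T$ is \textbf{acute} if the square of each side is less than the sum of the squares of the other two. Let $\rho(T)$ be the radius of the smallest disc containing $T$, and set
\[\ell(T)=\rho(T)-\tfrac12\diam T\,.\]
This is a continuous function of the three points, and it is positive exactly when $T$ is acute. The last edge of $T$ enters the \v{C}ech complex at time $\frac12\diam T$, and the face enters at time $\rho(T)$. So for acute $T$, $\PH_1(T)$ is one interval of length $\ell(T)$, ending at $\rho(T)$.

\section{An Upper Bound}
\label{sec:upper}

\begin{Proposition}
\label{prop:upper}
$\dph(X)\leq\dbox(X)$.
\end{Proposition}
\begin{proof}
Let $\dbox(X)<s<\alpha$, and choose $C$ with $N(\delta)\leq C\delta^{-s}$ for $0<\delta\leq\diam X$. Let $\lambda_1\geq\lambda_2\geq\cdots$ be the interval lengths of a finite set $\x\subset X$. Given $j$, put $\delta=\lambda_j/3$ and take a maximal $\delta$-separated subset $\y$ of $\x$. Perturb $\y$ into general position, keeping its Hausdorff distance from $\x$ below $\delta$. The two quoted facts give
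\[j\leq|\PH_1(\y)|\leq3N(\delta)\leq3C(\lambda_j/3)^{-s}\,.\]
Hence $E^1_\alpha(\x)=\sum_j\lambda_j^\alpha\leq3^\alpha\sum_{j\geq1}(3C/j)^{\alpha/s}$, a finite bound independent of $\x$.
\end{proof}

\section{A Lower Bound}
\label{sec:lower}

We reduce the lower bound to a question about finite sets without acute triangles, and then answer that question.

\begin{Definition}
An exponent $\gamma>0$ is \textbf{admissible} if there is a $K$ such that, for all $D\geq1$, every $1$-separated planar set of diameter at most $D$ with no acute triple has at most $KD^\gamma$ points.
\end{Definition}

\begin{Proposition}
\label{prop:lower}
If $\gamma$ is admissible, then $\dbox(X)\leq\max\big(\gamma,\dph(X)\big)$.
\end{Proposition}
\begin{proof}
Let $s>\max(\gamma,\dph(X))$, so that $E^1_s\leq C$ on the finite subsets of $X$ for some $C$. Fix $k\geq2$ so large that $M=\lfloor k^s/2\rfloor$ exceeds both $2$ and $K(2k)^\gamma$. Then any $M$ points of the unit disc that are $(1/k)$-separated include an acute triple. These $M$-tuples form a compact set, on which the maximum of $\ell$ over triples is continuous and positive. That maximum is therefore at least some constant $\tau>0$.

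Given $\delta>0$, let $\x$ and $\y$ be largest subsets of $X$ that are $\delta$-separated and $(\delta/k)$-separated, respectively. The discs of radius $\delta$ about the points of $\x$ cover $X$. Call such a disc \emph{crowded} if it contains at least $M$ points of $\y$, and let $h$ be the number of crowded discs. By~\eqref{eq:pack},
\begin{equation}
\label{eq:rec}
N(\delta/k)\leq M\,N(\delta)+(2k+1)^2h\,.
\end{equation}

To bound $h$, take a maximal $5\delta$-separated set of centers of crowded discs. By~\eqref{eq:pack}, it has at least $h/121$ members. By scaling, each of the selected discs contains a triple $T\subset\y$ with $\ell(T)\geq\tau\delta$. The interval of $T$ ends by time $\delta$, whereas no edge joins two different triples before time $3\delta/2$. All these intervals thus occur in $\PH_1$ of the union of the triples, and so
\[\frac{h}{121}\,(\tau\delta)^s\leq C\,.\]

Now put $f(\delta)=\delta^sN(\delta)$ and multiply~\eqref{eq:rec} by $(\delta/k)^s$. We obtain
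\[f(\delta/k)\leq\tfrac12f(\delta)+C'\]
with $C'$ independent of $\delta$. The sequence $f(k^{-j})$ is therefore bounded. Since $N$ is monotone, $\dbox(X)\leq s$.
\end{proof}

\subsection{An Admissible Exponent}

\begin{Lemma}
\label{lem:annuli}
The exponent $3/2$ is admissible.
\end{Lemma}
\begin{proof}
Let $\x$ be $1$-separated, with diameter at most $D$ and no acute triple. Place the origin at one of its points. Sort the other points into at most $12D$ cells, using the four half-open quadrants and the annuli $j/3\leq|z|<(j+1)/3$ for integers $3\leq j\leq3D$.

Suppose that $a\neq b$ are points of $\x$ in one cell, with $|a|\leq|b|$. We have $|a-b|^2<|a|^2+|b|^2$ because they share a quadrant, and clearly $|a|^2<|b|^2+|a-b|^2$. The triple $\{0,a,b\}$ is not acute, so the third inequality fails:
\begin{equation}
\label{eq:key}
|a-b|^2\leq|b|^2-|a|^2\leq\tfrac13\cdot2D\leq D\,.
\end{equation}
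Move the points of the cell radially onto its inner circle. Each moves less than $1/3$, so they become $(1/3)$-separated points of a quarter circle, at mutual distances at most $\sqrt D+2/3\leq2\sqrt D$. An arc of a quarter circle is at most twice as long as its chord, so they lie on an arc of length at most $4\sqrt D$. There are thus at most $12\sqrt D+1$ of them, and
\[|\x|\leq1+12D\big(12\sqrt D+1\big)\leq157D^{3/2}\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} and Lemma~\ref{lem:annuli} give
\[\dph(X)\leq\dbox(X)\leq\max\big(3/2,\dph(X)\big)\,.\]
If $\dbox(X)>3/2$, the maximum must be $\dph(X)$.
\end{proof}

\section{Improved Thresholds}
\label{sec:more}

\subsection{The Optimal Threshold in the Plane}

Theorem~\ref{thm:sharp} follows from Propositions~\ref{prop:upper} and~\ref{prop:lower} once we show that every $t>1$ is admissible. We cover a set without acute triples by thin rectangles, using a variant of the row-and-column configuration of~\cite{S}. We then rotate the rectangles at random, as in Kaufman's proof~\cite{Kaufman} of Marstrand's projection theorem.

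\begin{Lemma}
\label{lem:cover}
Let $D\geq1$, and let $\x\subset\R^2$ have diameter at most $D$ and no acute triple. For any choice of orthogonal axes, $\x$ can be covered by at most $10D$ axis-parallel rectangles with sides $1$ and $5\sqrt D$.
\end{Lemma}
\begin{proof}
Divide $\x$ among at most $2D$ horizontal strips of width one (rows), and among at most $2D$ vertical ones (columns). In each occupied row place three rectangles: one starting at the leftmost point of $\x$ in that row, one ending at the rightmost, and one centered halfway between. In each occupied column place two, one starting at the lowest point and one ending at the highest.

Suppose that $y\in\x$ avoids the four end rectangles of its row and column, and translate $y$ to the origin. The extreme points of that row and column are within distance one of
\[(r,0),\quad(-l,0),\quad(0,u),\quad(0,-d)\,,\qquad\text{where }5\sqrt D<r,l,u,d\leq D\,.\]
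In the triangle $(r,0),(0,u),(0,-d)$, the inner products of the two edge vectors leaving each vertex are
\[r^2-ud\,,\qquad u(u+d)\,,\qquad d(u+d)\,.\]
Moving each vertex by at most one changes these by at most $8D+4\leq12D$. The last two exceed $50D$, and $\x$ has no acute triple, so $r^2\leq ud+12D$. By symmetry,
\[\max(r,l)^2\leq ud+12D\qquad\text{and}\qquad ud\leq\max(u,d)^2\leq rl+12D\,.\]
Therefore $(r-l)^2\leq\max(r,l)^2-rl\leq24D$, which puts $y$ in the middle rectangle of its row.
\end{proof}

\begin{Lemma}
Every $t>1$ is admissible.
\end{Lemma}
\begin{proof}
Suppose that the bound $KD^t$ fails for some $K\geq1$. We show that $K$ is less than a constant depending only on $t$. Take a counterexample $\x$ with the fewest points. Then $n=|\x|\geq2$, and we may take $D=\diam\x$, so that $n>KD^t$. We claim that
\begin{equation}
\label{eq:frostman}
\text{a disc of radius $r\geq1$ contains at most $n(2r/D)^t$ points of $\x$.}
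\end{equation}
This is trivial if $2r\geq D$. Otherwise the disc contains a proper subset of $\x$, which by minimality has at most $K(2r)^t<n(2r/D)^t$ points.

Rotate the axes by a uniformly random angle. For $x\in\x$, let $W(x)$ count the $y\in\x$ such that $|x-y|\leq6\sqrt D$ and some coordinate of $x-y$ has absolute value at most one. For $y\neq x$, the second condition has probability at most
\[\frac4\pi\arcsin\frac1{|x-y|}\leq\frac2{|x-y|}\,.\]
Group these $y$ according to $2^j\leq|x-y|<2^{j+1}$. By~\eqref{eq:frostman} and the inequality $1\leq nD^{-t}$,
\[\mathbb{E}\,W(x)\leq1+\sum_{1\leq2^j\leq6\sqrt D}2^{1-j}\,n\left(\frac{2^{j+2}}{D}\right)^t\leq C_t\,nD^{-(t+1)/2}=:w\,,\]
where $C_t$ depends only on $t$.

By Markov's inequality, there is a rotation for which at least $n/2$ points satisfy $W(x)\leq2w$. Apply Lemma~\ref{lem:cover} with these axes. A rectangle containing such a point contains at most $2w$ points of $\x$, so
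\[n/2\leq10D\cdot2w=20\,C_t\,nD^{-(t-1)/2}\,.\]
This bounds $D$ in terms of $t$. Finally, $K<n\leq(2D+1)^2$ by~\eqref{eq:pack}.
\end{proof}

\subsection{Higher Dimensions}
\label{sec:high}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Define admissibility using subsets of $\R^m$. Proposition~\ref{prop:lower} holds with the same proof, with balls in place of discs and the exponent $m$ in~\eqref{eq:pack}. It remains to see that $(m+1)/2$ is admissible.

In the proof of Lemma~\ref{lem:annuli}, replace the annuli by spherical shells, and the quadrants by finitely many cones in each of which any two vectors make an angle less than $\pi/2$. With constants depending only on $m$, there are $O(D)$ cells, and~\eqref{eq:key} is unchanged. The points of a cell project radially to a $(1/3)$-separated set of diameter at most $2\sqrt D$ on a sphere of radius at least one. The open caps of Euclidean radius $1/6$ about these points are disjoint, have area bounded below, and lie in a single cap of area $O(D^{(m-1)/2})$. So each cell holds $O(D^{(m-1)/2})$ points, for a total of $O(D^{(m+1)/2})$.
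\end{proof}

\section{Conclusion}

For bounded planar sets we now have
\[\dph(X)\leq\dbox(X)\leq\max\big(1,\dph(X)\big)\,,\]
and the topology enters the second inequality only through the interval of a single triangle. Two questions remain about sets without acute triples. Is the exponent $1$ itself admissible in the plane? And what is the infimum of the admissible exponents in $\R^m$ for $m\geq3$? Any bound below $(m+1)/2$ would improve Theorem~\ref{thm:high}.

\end{document}
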